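# Third-order asymptotics of noisy lossy source coding on general alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the smallest code that reproduces a memoryless source, observed through noise, within a given distortion with a given probability. On general alphabets, and with no smoothness or uniqueness assumption on the rate-distortion problem, we find the second-order term and show that a third-order term $\frac12\log k+O(1)$ is achievable at blocklength $k$. A single-letter growth condition makes this term optimal, and it is also necessary when the surrogate source has positive dispersion. The condition holds for the quadratic Gaussian problem, whose converse was open, and for all finite alphabets outside an explicit degenerate class. In that class, at positive dispersion, the third-order term has order $k^{1/3}$.

## I. Introduction

Suppose that a compressor sees only a noisy version $X^k$ of a source block $S^k$, while its output $Z^k$ is judged against $S^k$. Let $M^\star(k,d,\epsilon)$ be the least number of codewords for which the distortion exceeds $d$ with probability at most $\epsilon$.

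Dobrushin and Tsybakov [1] showed that the limiting rate $R(d)$ is that of a noiseless surrogate problem. For noiseless sources, the dispersion $\mathcal V(d)$ was found in [3], [4]. Kostina and Verdú [2, Theorem 5] then obtained
$$\log M^\star(k,d,\epsilon)=kR(d)+\sqrt{k\tilde{\mathcal V}(d)}\,Q^{-1}(\epsilon)+O(\log k),\tag{1}$$
where $\tilde{\mathcal V}(d)$ is the surrogate dispersion plus a variance due to the noise. They assume finite alphabets, a locally constant support of the optimal reproduction distribution, and twice differentiability of $R(d)$ in the source distribution.

Yang, Shi, Shao and Yuan [5] extended (1) to the simultaneous reproduction of $X^k$, again on finite alphabets, and noted the difficulty of a Gaussian converse. Yang and Yuan [6] proved the achievability half of (1) for a class of quadratic problems with bounded reproduction alphabets, and conjectured a similar result in the Gaussian case.

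The logarithmic term has recently been found in two noiseless cases. Tan [7] proved that it is $\frac12\log k+O(1)$ for finite alphabets, and Mahmood's bounds [8] give the same for the Gaussian source. For the finite-alphabet Wyner–Ziv problem, Zhou [10], improving on Li and Li [9], found the exact second-order term by letting the optimal test channel depend on the source type.

In this paper we prove, on general alphabets, that
$$\log M^\star(k,d,\epsilon)=kR(d)+\sqrt k\,L(\epsilon)+\tfrac12\log k-D_k,\qquad -O(1)\le D_k\le O(\omega_k).\tag{2}$$
The coefficient $L(\epsilon)$ reduces to the one in (1) when the noise variance is the same for all optimal test channels. The sequence $\omega_k=o(\sqrt k)$ is defined by a single-letter inequality. When $\mathcal V(d)>0$, it gives the exact order of the running maximum of $D_k$. We show that $\omega_k$ is bounded for noiseless sources, for squared error with independent additive estimation error, and for all nondegenerate finite alphabets. Thus (2) contains the expansions of [7], [8] and settles the noisy Gaussian case. It also shows that the hypotheses of [2] admit a degenerate case in which the $O(\log k)$ remainder in (1) is false.

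One boundary case, with $\mathcal V(d)=0$ and $\epsilon=\frac12$, is excluded from the converse. We show by example that (2) can fail there, and we do not determine the third-order term in that case.

Several ideas come from earlier work. Conditioning on the quantile of the noise appears in the achievability bound of [2]. Controlling two sums jointly to gain a factor $1/k$ is the key to Tan's converse [7]. Switching between test channels, which gives $L(\epsilon)$ its form, appears in [10] and resembles timid/bold coding [11]. The $k^{1/3}$ term parallels the exotic channels of [12].

Section II contains the definitions, and Sections III and IV give the one-shot bounds. Section V states the asymptotic results, which Section VI applies to examples. The longer proofs are in the appendices.

## II. Definitions

All alphabets are standard Borel, logarithms are natural, $|u|^+=\max\{u,0\}$, and $Q$ is the complementary standard Gaussian cdf. The pairs $(S_i,X_i)$ are i.i.d., and the block distortion is $\frac1k\sum_i\mathsf d(s_i,z_i)$ with $\mathsf d\ge0$. A code maps $X^k$ to one of $M$ codewords. Randomization does not help, so in converses the code is deterministic.

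We assume that $\bar{\mathsf d}(x,z)=\mathbb E[\mathsf d(S,z)\mid X=x]$ is finite, and set
$$R(d)=\inf\{I(X;Z):\mathbb E\,\bar{\mathsf d}(X,Z)\le d\}.$$
Let $d_{\min}=\inf\{d:R(d)<\infty\}$ and $d_{\max}=\inf\{d:R(d)=0\}$. Fix $d$ with $d_{\min}<d<d_{\max}<\infty$. Write $R=R(d)$, let $-\lambda<0$ be a subgradient of $R(\cdot)$ at $d$, and put $\rho=\lambda\bar{\mathsf d}$. A *test channel* is a kernel $W=P_{Z|X}$ for which $I(X;Z)$ and $\mathbb E\rho(X,Z)$ are finite. Its information density is denoted by $\imath$.

We do not assume that $R(d)$ is attained. Instead we use the following form of Csiszár's duality theorem [13], proved in Appendix A.

**Theorem 1.** Let $h(x,z)\le h_0(x)$ be real valued with $h_0(X)$ integrable, and suppose that $\Theta=\sup_{P_{Z|X}}\{\mathbb Eh(X,Z)-I(X;Z)\}>-\infty$. Then there is a function $w\le h_0$ with
$$\mathbb Ew(X)=\Theta,\qquad \mathbb E\,e^{h(X,z)-w(X)}\le1\quad\text{for all }z.$$
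It is the $L^1$ limit of $\log\int e^{h(x,z)}\pi_n(dz)$ for any distributions $\pi_n$ along which the means of these functions tend to $\Theta$.

**Definition 1 (tilted information).** Let $\Lambda=-w\ge0$ be obtained from Theorem 1 with $h=-\rho$. Put
$$\jmath(x)=\Lambda(x)-\lambda d,\qquad \ell(x,z)=\Lambda(x)-\rho(x,z),\qquad \mathcal V=\operatorname{Var}\jmath(X).$$

When $R(d)$ is attained, $\jmath$ is the $\mathsf d$-tilted information of the surrogate problem. In all cases
$$\mathbb E\jmath(X)=R,\qquad \mathbb E\,e^{\ell(X,z)}\le1\quad\text{for all }z.\tag{3}$$
We measure the suboptimality of a test channel by
$$\eta(W)=|I(X;Z)-R|^++|\mathbb E\rho-\lambda d|^+.$$
Since $I+\mathbb E\rho\ge R+\lambda d$, we have
$$|I-R|\le\eta(W),\qquad |\mathbb E\rho-\lambda d|\le\eta(W),\qquad 0\le I-\mathbb E\ell\le\eta(W).\tag{4}$$

**Definition 2 (noise variances).** Given $X=x$, let $N=\lambda\mathsf d(S,z)-\rho(x,z)$, and let $v(x,z)$ be its conditional variance. Put $\sigma(W)=\sqrt{\mathbb Ev(X,Z)}$ and
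$$\sigma_-=\lim_{\eta\downarrow0}\inf_{\eta(W)\le\eta}\sigma(W),\qquad \sigma_+=\lim_{\eta\downarrow0}\sup_{\eta(W)\le\eta}\sigma(W).$$
Let $\Delta(W)$ be the distance from $\sigma(W)$ to the interval $[\sigma_-,\sigma_+]$.

**Definition 3 (second-order coefficient).** For independent standard Gaussians $G_0$ and $G$, put
$$H=\min\{\sigma_-G,\sigma_+G\},\qquad \Psi(y)=\mathbb P[\sqrt{\mathcal V}G_0+H>y],\qquad L(\epsilon)=\inf\{y:\Psi(y)\le\epsilon\}.$$

If $\sigma_-=\sigma_+=\sigma$, then $L(\epsilon)=\sqrt{\mathcal V+\sigma^2}\,Q^{-1}(\epsilon)$, and $\mathcal V+\sigma^2$ is the noisy dispersion $\tilde{\mathcal V}(d)$ of [2].

## III. Converse bounds

In this section and the next, $X$ is a single random object, which will later be a block.

**Theorem 2 (Converse).** Let $Z$ be a function of $X$ with at most $M$ values. For a real function $h$, put $\nu_z(dx)=e^{h(x,z)}P_X(dx)$. For every $t$,
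$$\mathbb P[h(X,Z)\ge t]\le Me^{-t}\sup_z\mathbb E\,e^{h(X,z)}.\tag{5}$$
For every set $\mathcal B$ of observations and every set $\mathcal G$ of codewords,
$$\mathbb P[h(X,Z)\ge t,\ X\in\mathcal B,\ Z\in\mathcal G]\le2Me^{-t}\sup_{z\in\mathcal G,\,u}\nu_z\{x\in\mathcal B:u\le h(x,z)<u+1\}.\tag{6}$$

*Proof.* Take a union bound over the codewords and write $P_X=e^{-h}\nu_z$. This gives (5). For (6), also split $\{h\ge t\}$ into the slices $\{t+n\le h<t+n+1\}$ and use $\sum_{n\ge0}e^{-n}<2$. ∎

## IV. Achievability bounds

Our encoder tries a list of target sets in turn. This avoids the $\log\log k$ term incurred by a single threshold.

**Theorem 3 (Achievability).** Let $W$ be a test channel with output law $P_Z$. Let $\mathcal A_0(x),\dots,\mathcal A_{n_0}(x)$ be sets such that $\imath(x;z)\le t_n(x)$ on $\mathcal A_n(x)$. Draw $M$ codewords independently from $P_Z$, and let $\nu$ be the first $n$ for which $\mathcal A_n(X)$ contains a codeword, with $\nu=\infty$ if there is none. Then, for $n\le n_0$,
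$$\mathbb P[\nu>n\mid X=x]\le\exp\!\big(-Me^{-t_n(x)}W(\mathcal A_n(x)\mid x)\big).$$

*Proof.* We have $P_Z(\mathcal A_n(x))\ge e^{-t_n(x)}W(\mathcal A_n(x)\mid x)$ and $(1-p)^M\le e^{-Mp}$. ∎

## V. Asymptotic analysis

We make the following assumptions.

(i) The source and the level $d$ are as in Section II.

(ii) For some finite measurable function $a$, and all $x,x',z$,
$$1+\rho(x',z)\le a(x)a(x')\,(1+\rho(x,z)).$$

(iii) $\mathbb E\Lambda(X)^3<\infty$, and $\sup_z\mathbb E\,e^{\ell(X,z)+\delta\rho(X,z)}<\infty$ for some $\delta>0$.

(iv) $\mathbb E[|N|^3\mid X=x]\le K(1+\rho(x,z))^{3/2}$ for all $x,z$. Moreover, either $N$ is uniformly bounded or $\sigma_->0$.

Conditions (ii)–(iv) hold for every bounded distortion measure, on any alphabets.

By (iv), $v\le C(1+\rho)$, so $\Delta(W)^2\le C(1+\eta(W))$. Let $\omega_k$ be the least $\omega\ge1$ such that
$$\Delta(W)^2\le\omega\,\eta(W)+\omega^2/k\quad\text{for every test channel }W.\tag{7}$$
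Since $\Delta(W)\to0$ as $\eta(W)\to0$, any $\omega=c\sqrt k$ satisfies (7) for large $k$. Hence $\omega_k=o(\sqrt k)$. The sequence $\omega_k$ is bounded if and only if the *growth condition*
$$\Delta(W)^2\le C\,\eta(W)\quad\text{for every test channel }W\tag{8}$$
holds for some $C$.

The case $\mathcal V=0$, $\sigma_-=0<\sigma_+$, $\epsilon=\frac12$ is called *exceptional*.

**Theorem 4 (Third-order approximation).** Assume (i)–(iv), let $0<\epsilon<1$, and exclude the exceptional case. Define $D_k$ by
$$\log M^\star(k,d,\epsilon)=kR+\sqrt k\,L(\epsilon)+\tfrac12\log k-D_k.$$
There are constants $c,C>0$ such that the following hold for all large $k$.

(a) $-C\le D_k\le C\omega_k$. In particular, $D_k=o(\sqrt k)$ always, and $D_k=O(1)$ under (8).

(b) If $\mathcal V>0$, then $\max_{n\le k}D_n\ge c\,\omega_k-C$. Thus $D_k=O(1)$ if and only if (8) holds.

The converse is proved in Appendix C. Achievability and part (b) are proved in Appendix D.

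In the noiseless case $v\equiv0$, so (8) is trivial.

**Corollary 1 (noiseless sources).** If $S=X$ and (i)–(iii) hold, then
$$\log M^\star(k,d,\epsilon)=kR+\sqrt{k\mathcal V}\,Q^{-1}(\epsilon)+\tfrac12\log k+O(1).$$

Call a letter $z$ *tight* if $\mathbb Ee^{\ell(X,z)}=1$, and *noisy* if $\mathbb Ev(X,z)>0$. Call the problem *exotic* if $\sigma_+=0$ and some tight letter is noisy. The next two corollaries are proved in Appendix E.

**Corollary 2 (finite reproduction alphabets).** Assume (i), let $\mathsf d$ be bounded and the reproduction alphabet finite, and exclude the exceptional case. Then $\sigma_-$ and $\sigma_+$ are the extreme values of $\sigma(W)$ over the optimal test channels. If the problem is not exotic, then $D_k=O(1)$. If it is exotic, then $D_k=O(k^{1/3})$, and when $\mathcal V>0$ also $D_k\ge ck^{1/3}$ for large $k$.

**Corollary 3 (squared error).** Let $S=\varphi(X)+N_0$ be real, where $N_0$ is independent of $X$ with mean zero and variance $\tau^2\ge0$. Suppose that $\varphi(X)$ and $N_0$ have finite sixth moments. Let $\mathsf d(s,z)=(s-z)^2$ for $z\in\mathbb R$, and let $\tau^2<d<\operatorname{Var}S$. Then
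$$\log M^\star(k,d,\epsilon)=kR+\sqrt{k\tilde{\mathcal V}}\,Q^{-1}(\epsilon)+\tfrac12\log k+O(1),$$
where $\tilde{\mathcal V}=\mathcal V+\lambda^2\big(\operatorname{Var}(N_0^2)+4\tau^2(d-\tau^2)\big)$.

## VI. Examples

### A. Erased fair coin flips

Here $v(x,z)$ depends only on $x$, so $\sigma_-=\sigma_+>0$. By Corollary 2, the coefficient of $\log k$ is exactly $\frac12$. It was placed between $0$ and $\frac12$ in [2], [3].

### B. Gaussian source in Gaussian noise

Let $(S,X)$ be jointly Gaussian with minimum mean-square error $\tau^2$, and let $\tau^2<d<\operatorname{Var}S$. Then $\lambda=1/(2(d-\tau^2))$ and $\mathcal V=\frac12$ [3]. Corollary 3 gives
$$\log M^\star(k,d,\epsilon)=\frac k2\log\frac{\operatorname{Var}S-\tau^2}{d-\tau^2}+\sqrt{\frac k2}\;\frac{d}{d-\tau^2}\,Q^{-1}(\epsilon)+\frac12\log k+O(1).$$

### C. Coin flips with a hidden sign

Let $S=(X,B)$, where $X$ is Bernoulli$(p)$ and $B=\pm1$ is fair and independent of $X$. Let $0<d_0<p\le\frac12$ and $d=1+d_0$. Give the letters $z\in\{0,1\}$ distortion $1+1\{X\ne z\}$. With these letters alone, and with $h_2$ the binary entropy,
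$$R=h_2(p)-h_2(d_0),\qquad \lambda=\log\frac{1-d_0}{d_0},\qquad \Lambda(x)=\lambda+\log\frac{1-d_0}{P_X(x)}.\tag{9}$$
Here $\mathcal V>0$ exactly when $p<\frac12$.

*An exotic problem.* Let $p<\frac12$, and add a letter $*$ with distortion $\Lambda(X)/\lambda+B\ge0$. Keep this distortion measure fixed, and replace $P_X$ by any nearby $P'_X$. The function in (9), formed with $P'_X$, makes all three letters tight. Hence (9) remains valid for $P_X'$.

Under an optimal channel, the law of $X$ given $Z=z$ is $e^{\ell(x,z)}P'_X(x)$. The conditional mean distortion is therefore $d$ for $z\in\{0,1\}$, and $d+(h_2(p)-h_2(d_0))/\lambda>d$ for $z=*$. So $*$ is never used, the optimal channel is unique, and its output support is $\{0,1\}$.

All the hypotheses of [2, Theorem 5] thus hold. But $*$ is tight and noisy, and $\sigma_+=0$. By Corollary 2, the remainder in (1) is $-\Theta(k^{1/3})$. The proof in [2] disposes of zero noise variance by looking only at letters in the optimal support, and so misses this case.

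*A non-Gaussian coefficient.* Instead of $*$, add copies of the letters $0$ and $1$ with distortion $1+1\{X\neq z\}+B$. Then $\sigma_-=0$ and $\sigma_+=\lambda$. If $p<\frac12$, then $L(\epsilon)<\sqrt{\mathcal V+\sigma^2}\,Q^{-1}(\epsilon)$ for every $\sigma\in[0,\lambda]$. Indeed, $H\le\sigma G$, with strict inequality on an event of positive probability.

*The exceptional case.* In the last example take $p=\epsilon=\frac12$. A uniform binary word is within Hamming distance $kd_0$ of $X^k$ with probability at least $ce^{-kR}/\sqrt k$. It is within distance $kd_0+C\log k$ with probability at least $ke^{-kR}$.

Draw $\lceil Ae^{kR}\log k\rceil$ such words, and include both the clean and the noisy copy of each. With probability at least $cA\log k/\sqrt k$, some word is within $kd_0$, and its clean copy succeeds. Otherwise the encoder uses the noisy copy of the nearest word. Outside an event of probability $e^{-k}$, this succeeds with probability at least $\frac12-C'\log k/\sqrt k$. For large $A$, the total success probability exceeds $\frac12$. Hence $\log M^\star\le kR+\log\log k+O(1)$, although $L(\frac12)=0$ and (8) holds.

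## Appendix A. Auxiliary results

The constants $c,C>0$ may change from line to line. They do not depend on $k$, on the code, or on the test channel. Statements about blocks are for large $k$, and $L=L(\epsilon)$.

For a single-letter function $f$, write $\Sigma f=\sum_{i\le k}f(X_i,Z_i)$. Put $J=\Sigma\jmath$ and $\varsigma^2=\Sigma v$. The distortion exceeds $d$ exactly when
$$\Sigma N>\Sigma\ell-J.\tag{10}$$

Let $\mu(u)=\min\{u^2,|u|\}$. It satisfies $\mu(u+u')\le C(\mu(u)+\mu(u'))$ and $\mu(u)\le3(e^u-1-u)$. Therefore
$$\mathbb Ee^U\le1\ \text{ and }\ \mathbb EU\ge-r\quad\Longrightarrow\quad\mathbb E\mu(U)\le3r.\tag{11}$$
If the $U_i$ are independent and $\sum_i\mathbb E\mu(U_i)\le\Gamma$, then splitting each at $|U_i|=1$ gives
$$\mathbb E\Big|\sum_i(U_i-\mathbb EU_i)\Big|\le\sqrt\Gamma+2\Gamma.\tag{12}$$

Besides the inequalities of Berry–Esseen, Rosenthal and Bernstein, we use two classical results.

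* **Esseen [15].** For a finite measure $\nu$ on $\mathbb R^p$ and $u>0$, every unit cube has measure at most $C_{p,u}\int_{[-u,u]^p}|\hat\nu|$.
* **Feller [16].** Let $Y$ be a sum of independent centered variables bounded by $1$, with variance $\varsigma^2$. There are absolute constants such that $\big|\log\big(\mathbb P[Y>\varsigma x]/Q(x)\big)\big|\le C(1+x)^3/\varsigma$ whenever $x\geq0$ and $1+x\le c\varsigma$.

*Proof of Theorem 1.* The argument is the usual one for log-optimal elements; compare [14]. Put $w_\pi(x)=\log\int e^{h(x,z)}\pi(dz)$. The Gibbs variational formula gives $\Theta=\sup_\pi\mathbb Ew_\pi$. Let $w_n=w_{\pi_n}$ be a maximizing sequence. Testing with $(\pi_n+\pi_{n'})/2$ gives
$$\mathbb E\log\cosh\frac{w_n-w_{n'}}2\le\Theta-\frac{\mathbb Ew_n+\mathbb Ew_{n'}}2\to0.$$
So $w_n$ converges in $L^1$ to some $w\le h_0$ with mean $\Theta$. Testing with $(1-t)\pi_n+t\delta_z$ and using Fatou's lemma gives $\mathbb E\log(1-t+te^{h(X,z)-w})\le0$. Divide by $t$, let $t\downarrow0$, and use Fatou's lemma again. ∎

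Call $(x^k,z^k)$ *tame* if $N$ is bounded, or if $\varsigma^2\ge ck$ and $\Sigma(1+\rho)^{3/2}\le Ck$ for fixed constants.

**Lemma 1.** Conditionally on a tame pair, for all $t$,
$$\mathbb P[\varsigma G+C(1+G^2)\le t]-\frac C{\sqrt k}\le\mathbb P[\Sigma N\le t]\le\mathbb P[\varsigma G-C(1+G^2)\le t]+\frac C{\sqrt k}.$$

*Proof.* For unbounded $N$, this follows from the Berry–Esseen theorem and (iv). For bounded $N$, it is the classical quantile coupling; compare [17]. Let $q(g)$ be the $(1-Q(g))$-quantile of $\Sigma N$. It suffices to show that $|q(g)-\varsigma g|\le C(1+g^2)$.

If $1+|g|\le c'\varsigma$, apply Feller's estimate to $\pm\Sigma N$ at the points $g\pm C'(1+g^2)/\varsigma$. These shifts change the logarithm of the Gaussian tail by at least $cC'(1+|g|)^3/\varsigma$. This exceeds Feller's error if $C'$ is large and $c'$ is then small. If $1+|g|>c'\varsigma$, Bernstein's inequality bounds $|q(g)|$ by $C(1+g^2)$, and $\varsigma|g|$ obeys the same bound. ∎

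We need to track random corrections to $J$. Say that a random variable $T\ge0$ has *size* $\omega$ if
$$\sup_t\mathbb P[|J-t|\le uT]\le\frac{u\omega}{\sqrt k}\ \text{ for all }u\ge1\quad(\text{when }\mathcal V>0),\qquad\quad \mathbb ET\le\omega\quad(\text{when }\mathcal V=0).$$

**Lemma 2.**

(a) If $T$ and $T'$ have sizes $\omega$ and $\omega'$, then $T+T'$ has size $2(\omega+\omega')$, and $uT$ has size $u\omega$ for $u\ge1$.

(b) If $T$ is a function of one half of the block $X^k$, it has size $C(1+\mathbb ET)$.

(c) Suppose that, for all $y\ge1$ and all $t$, we have $\mathbb P[T\ge y,\ t\le J<t+1]\le Ce^{-y}/\sqrt k$ when $\mathcal V>0$, or $\mathbb P[T\ge y]\le Ce^{-y}$ when $\mathcal V=0$. Then $T$ has size $O(1)$.

*Proof.* Only $\mathcal V>0$ needs an argument. Part (a) is a union bound. For (b), condition on the given half and apply the Berry–Esseen theorem to the other half; compare [18]. For (c), sum over the events $\{n\le T<n+1\}$, using (b) for $n=0$. ∎

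**Lemma 3.** Let $T_\gamma$ have size $\omega\gamma^2$ for $\gamma=1,2,\dots$, where $\omega\ge1$. Let $G$ be independent of $X^k$ and these variables, and put $T=T_{\lceil|G|\rceil}$. For any numbers $0\le\sigma_-\le\sigma_+$ in Definition 3, the following hold.

(a) If $\mathcal V>0$, then uniformly in $y$ and $\sigma_\pm$,
$$\mathbb P[J+\sqrt kH\pm T>kR+y\sqrt k]=\Psi(y)+O(\omega/\sqrt k).\tag{13}$$

(b) Exclude the exceptional case, and let $\omega=o(\sqrt k)$. For every $C_1$ there is a $B$ such that
$$\mathbb P[J+\sqrt kH+T>kR+L\sqrt k+B\omega]\le\epsilon-C_1/\sqrt k,$$
$$\mathbb P[J+\sqrt kH-T>kR+L\sqrt k-B\omega]\ge\epsilon+C_1/\sqrt k.$$

*Proof.* For (a), condition on $G$. Removing $T$ changes the probability by at most $\omega\,\mathbb E\lceil|G|\rceil^2/\sqrt k$. Then apply the Berry–Esseen theorem to $J$. Since $\Psi'(L)<0$, (b) follows when $\mathcal V>0$.

Now let $\mathcal V=0$, so that $J=kR$. Suppose first that $H$, as a function of $G$, has positive slope on both sides of $Q^{-1}(\epsilon)$. For $y$ near $L$ and every $u>0$,
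$$\mathbb P[|H-y|\le u,\ \lceil|G|\rceil=\gamma]\le Cu\,e^{-(\gamma-1)^2/2}.$$
Hence (13) holds near $L$, where $\Psi$ has negative one-sided derivatives. This gives (b).

In the remaining nonexceptional cases, $L=0$ and $\mathbb P[H>0]=0<\epsilon<\mathbb P[H\ge0]$. Then (b) follows from $\mathbb P[T\ge B\omega]\le C/B$. ∎

## Appendix B. Nearly optimal test channels

**Lemma 4.** Let $\eta(W)\le\eta\le1$. Put $U=\ell-\imath$ and $\chi=1\{U\ge-1-\delta\rho/2\}$. Then
$$\mathbb E\mu(U)\le3\eta,\qquad\mathbb E[\chi e^{\delta\rho/2}]\le C,\qquad\mathbb E[(1-\chi)(1+\rho)]\le C\eta.\tag{14}$$
Moreover, if $\eta$ is small enough, then
$$\mathbb E|\rho(X,Z)-\phi(X)|\ge c\quad\text{for every function }\phi.\tag{15}$$

*Proof.* By (3), $\mathbb Ee^U\le1$, and by (4), $\mathbb EU\ge-\eta$. So (11) gives the first bound. Changing measure to $P_X\times P_Z$, the second expectation is at most $e\sup_z\mathbb Ee^{\ell(X,z)+\delta\rho(X,z)}$. Where $\chi=0$, we have $1+\rho\le C\mu(U)$, which gives the third bound.

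Suppose that (15) fails along a sequence of channels with $\eta\to0$. Then $\imath-\psi(X)\to0$ in $P_{XZ}$-probability, where $\psi=\Lambda-\phi$.

The measure $e^\ell(P_X\times P_Z)$ has mass at most $1$, and its density with respect to $P_{XZ}$ is $e^U$, where $\mathbb E|U|\to0$. So its total variation distance from $P_{XZ}$ tends to zero. By (ii), $\rho$ is tight under $P_X\times P_Z$, and $\ell\ge-\rho$. Hence events of vanishing $P_{XZ}$-probability also have vanishing $P_X\times P_Z$-probability.

For $t>0$, both measures therefore give the event $\{\psi>2t,\ \imath>t\}$ probability $\mathbb P[\psi(X)>2t]-o(1)$. On this event, $P_{XZ}\ge e^t(P_X\times P_Z)$. Thus $\mathbb P[\psi(X)>2t]\to0$, and so $|\ell|^+\to0$ in probability. Since $\ell\le\Lambda(X)$, this gives $\limsup\mathbb E\ell\le0$, contradicting $\mathbb E\ell\to R>0$. ∎

We now perturb the distortion by the noise variance. Put $f_\theta=\ell+\theta v$. Let $\sigma_\theta=\sigma_+$ for $\theta\ge0$ and $\sigma_\theta=\sigma_-$ for $\theta<0$. Define
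$$r(\theta)=\Big|\sup_{W:\,I\le R}\mathbb Ef_\theta-R-\theta\sigma_\theta^2\Big|^+.$$
If $I\le R$, then $\mathbb E\ell=R-\eta(W)$. So the quantity being maximized is at most $|\theta|(2\sigma_\theta\Delta+\Delta^2)-\eta$. Inserting (7) and maximizing over $\eta$, we obtain, for every $k$ and all $|\theta|\le1/(4\omega_k)$,
$$r(\theta)\le2\omega_k\theta^2\sigma_\theta^2+2|\theta|\sigma_\theta\frac{\omega_k}{\sqrt k}+|\theta|\frac{\omega_k^2}k.\tag{16}$$
Since $\omega_k=o(\sqrt k)$, it follows that $r(\theta)=o(|\theta|)$.

For i.i.d. copies $U_i$ of $U$, write $\|U\|_n=\mathbb E|\sum_{i\le n}(U_i-\mathbb EU)|$.

**Lemma 5.** For all small enough $|\theta|$, there are $b\in[\frac12,2]$ and a function $w\le C(1+\Lambda)$ such that, with $r=r(\theta)$ and $\sigma=\sigma_\theta$,
$$\sup_z\mathbb E\,e^{bf_\theta(X,z)-w(X)}\le1,\qquad\mathbb Ew=(b-1)R+b(\theta\sigma^2+r),\tag{17}$$
$$|b-1|\le C(\sqrt r+|\theta|\sigma),\qquad\|w\|_n\le C\sqrt n(\sqrt r+|\theta|\sigma)+Cnr\quad\text{for all }n.\tag{18}$$
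In particular, $b\to1$ and $\mathbb E|w|\to0$ as $\theta\to0$.

*Proof.* For small $|\theta|$ we have $f_\theta\le\Lambda+1-\rho/2$. The function $\Phi(t)=\sup\{\mathbb Ef_\theta:I\le t\}$ is concave and nondecreasing, and $\Phi(R)\le R+\theta\sigma^2+r$.

There is a fixed test channel with $I<R$, so $\Phi$ is finite near $R$. There is another with $\mathbb E\rho<\lambda d$, so $\Phi(t_0)\ge\Phi(R)+c$ at some fixed $t_0>R$. Hence $\Phi$ has a supergradient $1/b$ at $R$ with $0<b\le C$. It follows that
$$-C\le\sup_W\{b\,\mathbb Ef_\theta-I\}\le b\Phi(R)-R\le(b-1)R+b(\theta\sigma^2+r).$$
Apply Theorem 1 to $bf_\theta$, and add a bounded nonnegative constant to the resulting $w$. This gives (17) and $w\le C(1+\Lambda)$.

Take test channels with $\eta(W)\to0$ and $\sigma(W)\to\sigma$. The variable $bf_\theta-w-\imath$ has exponential mean at most $1$, and its mean tends to $-br$. By (11) and (14), the variable $u=bf_\theta-w-\ell$ satisfies $\mathbb E\mu(u)\le Cr+o(1)$. By definition,
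$$w(X)=(b-1)(\Lambda-\rho)+b\theta v-u.\tag{19}$$
Subtract from (19) its conditional expectation given $X$, and use (15). This gives
$$c|b-1|\le2\mathbb E|u|+2b|\theta|\,\mathbb Ev\le C(\sqrt r+|\theta|\sigma)+o(1),$$
which proves the first bound in (18). It also places $b$ in $[\frac12,2]$ for small $|\theta|$.

Next fix $n$. Splitting according to $\chi$ gives $\|\Lambda-\rho\|_n\le C\sqrt n+o(1)$. We also have $\|v\|_n\le C\sigma\sqrt n+o(1)$. For bounded $N$, this follows from $\operatorname{Var}v\le C\,\mathbb Ev$. Otherwise it follows from the same splitting and $\sigma\ge\sigma_->0$. Finally, (12) gives $\|u\|_n\le C(\sqrt{nr}+nr)+o(1)$. Inserting these three bounds in (19) proves the second bound in (18). ∎

For $\theta=0$ we take $b=1$ and $w=0$.

## Appendix C. Proof of the converse part of Theorem 4

### A. Regular codewords

For $A\ge1$, define
$$E_A=\{x:a(x)\le A,\ \Lambda(x)\le A\},\qquad\mathcal Z_A=\{z:\rho(x,z)\le A^2a(x)\text{ for all }x\}.$$
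On $E_A\times\mathcal Z_A$, both $\rho$ and $|\ell|$ are at most $A^3$. For a codeword $z^k$, put
$$q_A(\alpha,\beta)=\frac1k\sum_{i:\,z_i\in\mathcal Z_A}\operatorname{Var}\big(\alpha\ell(X,z_i)+\beta\Lambda(X)\,\big|\,X\in E_A\big).$$
Call $z^k$ *regular* if $q_A(\alpha,\beta)\ge\kappa(\alpha^2+\beta^2)$ for all $(\alpha,\beta)$. When $\mathcal V=0$, only $\beta=0$ is considered, here and below.

**Lemma 6.** The constants $A$ and $\kappa>0$ can be chosen so that every code with $M\le e^{2kR}$ satisfies
$$\mathbb P[\Sigma\ell\ge kR/2,\ Z^k\text{ is not regular}]=O(1/k).$$

*Proof.* Call an index $i$ *bad* if $X_i\notin E_A$ or $Z_i\notin\mathcal Z_A$. By (ii), a bad index has $X_i\notin E_A$ or $1+\rho(X_i,Z_i)>A$. Also, $\Sigma\ell\ge0$ implies $\Sigma\rho\le\Sigma\Lambda$.

By Chebyshev's inequality and the integrability of $\Lambda$, there are numbers $\zeta_A\to0$ as $A\to\infty$ with the following property. For fixed $A$, on $\{\Sigma\ell\ge0\}$ and outside an event of probability $O(1/k)$, each of
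$$\#\{\text{bad }i\},\qquad\sum_{i\text{ bad}}\Lambda(X_i),\qquad\big|\Sigma\Lambda-k\,\mathbb E[\Lambda\mid E_A]\big|\tag{20}$$
is at most $k\zeta_A$.

Fix $A_0$ with $\zeta_{A_0}\le\frac12$, $P_X(E_{A_0})>0$ and, if $\mathcal V>0$, $\operatorname{Var}(\Lambda\mid E_{A_0})>0$. We need only consider codewords with at least half of their letters in $\mathcal Z_{A_0}$. For $A\ge A_0$,
$$\operatorname{Var}(\cdot\mid E_A)\ge P_X(E_{A_0})\operatorname{Var}(\cdot\mid E_{A_0}),$$
and $|\ell|\le A_0^3$ on $E_{A_0}\times\mathcal Z_{A_0}$. So there are $\beta_0,c_0>0$, **independent of $A$**, such that $q_A(\alpha,\beta)\ge c_0(\alpha^2+\beta^2)$ whenever $|\beta|\ge\beta_0|\alpha|$. If $\kappa<c_0$, each irregular codeword therefore has a number $\beta$ with $|\beta|\le\beta_0$ and $q_A(1,\beta)<\kappa(1+\beta_0^2)$.

For such a codeword, put
$$\psi_i(x)=1\{x\in E_A,\ z_i\in\mathcal Z_A\}\big(\ell(x,z_i)+\beta\Lambda(x)-\mathbb E[\ell(X,z_i)+\beta\Lambda(X)\mid E_A]\big).$$
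The variables $\psi_i(X_i)$ are independent, centered and bounded in terms of $A$. Their variances sum to at most $k\kappa(1+\beta_0^2)$. Hence $\mathbb E\exp(16\sum_i\psi_i(X_i))\le e^{C_A\kappa k}$. If $\kappa$ is small given $A$, then
$$\mathbb P\Big[\sum_i\psi_i(X_i)\ge kR/4\Big]\le e^{-3kR}.$$
By a union bound, this event occurs for none of these codewords, except with probability $e^{-kR}$.

By (3) and Jensen's inequality, $\mathbb E[\ell(X,z)\mid E_A]\le-\log P_X(E_A)$. Use $\ell\le\Lambda$ at the bad indices, the definition of $\psi_i$ at the others, and (20). If $Z^k$ is irregular, we obtain
$$\Sigma\ell\le kR/4-k\log P_X(E_A)+Ck\zeta_A,$$
with $C$ independent of $A$. This is less than $kR/2$ for large $A$. Choose such an $A$, and then choose $\kappa$. ∎

**Lemma 7.** There is a $\theta_1\in(0,\frac14]$ with the following property. Let $|\theta|\le\theta_1$, let $h=bf_\theta-w$ be given by Lemma 5, and let $M\le\sqrt k\,e^m$. Then
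$$\Xi_\theta=|\Sigma h-m|^+\,1\{Z^k\text{ is regular}\}$$
has size $O(1)$, uniformly in $\theta$, $m$ and the code.

*Proof.* Put $E'=E_A\cap\{|w|\le(\mathbb E|w|)^{1/2}\}$. As $\theta\to0$, we have $P_X(E_A\setminus E')\to0$, and $h-\ell\to0$ uniformly on $E'\times\mathcal Z_A$. So, for small $\theta_1$, every regular codeword satisfies
$$\sum_{i:\,z_i\in\mathcal Z_A}\operatorname{Var}\big(\alpha h(X,z_i)+\beta\Lambda(X)\mid E'\big)\ge\tfrac12\kappa k(\alpha^2+\beta^2).$$

By (17), each measure $\nu_i=e^{h(\cdot,z_i)}P_X$ has mass at most $1$. If $z_i\in\mathcal Z_A$, it dominates $cP_X(\cdot\mid E')$, and $h$ and $\Lambda$ are bounded on $E'$. For such $i$, and $|\alpha|,|\beta|$ below a constant,
$$\Big|\int e^{\mathrm i(\alpha h+\beta\Lambda)}d\nu_i\Big|\le1-c\operatorname{Var}(\alpha h+\beta\Lambda\mid E').$$
The product over all $i$ is therefore at most $e^{-ck(\alpha^2+\beta^2)}$.

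If $\mathcal V>0$, Esseen's inequality shows that $(\Sigma h,J)$ lies in any unit square with $\prod_i\nu_i$-measure at most $C/k$. Then (6) gives, for $y>0$,
$$\mathbb P[\Xi_\theta\ge y,\ t\le J<t+1]\le CMe^{-m-y}/k\le Ce^{-y}/\sqrt k.$$
If $\mathcal V=0$, the one-dimensional bound $C/\sqrt k$ gives $\mathbb P[\Xi_\theta\ge y]\le Ce^{-y}$. Apply Lemma 2(c). ∎

### B. The lower bound on $M^\star$

Write $\omega=\omega_k$. Take a code with $M\le\sqrt k\,e^m$, where $m=kR+L\sqrt k-B\omega$. For large $k$ we have $|m-kR|\le(|L|+1)\sqrt k$, so the constants below do not depend on $B$.

*Step 1: successful encodings have large $\Sigma\ell$.* Let $\mathcal E=\{\Sigma\ell\ge kR-2k^{2/3}\}$. Since $\mathbb E|J-kR|^3\le Ck^{3/2}$, we have $J\ge kR-k^{2/3}$ except with probability $C/\sqrt k$. In that case, outside $\mathcal E$, we have $y:=J-\Sigma\ell\ge k^{2/3}$ and $\Sigma\rho=k\lambda d+y$. By (iv) and Rosenthal's inequality,
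$$\mathbb P[\Sigma N\le-y\mid X^k]\le C(k+y)^{3/2}/y^3\le C/\sqrt k.$$
By (10), the code succeeds outside $\mathcal E$ with probability $O(1/\sqrt k)$.

*Step 2: tameness.* We show that on $\mathcal E$ the pair $(X^k,Z^k)$ is tame, except with probability $O(1/k)$. We may assume that $N$ is unbounded, so that $\sigma_->0$.

Put $\phi=\min\{\rho,k^{-1/3}\rho^{3/2}\}$. By (3) and (iii), $\sup_z\mathbb Ee^{\ell+\delta\phi/2}\le1+Ck^{-1/3}$. So (5) gives $\Sigma\phi\le Ck^{2/3}$ on $\mathcal E$, except with probability $1/k$. Each $\rho(X_i,Z_i)$ is then at most $Ck^{2/3}$. Hence $\Sigma\rho^{3/2}\le Ck^{1/3}\Sigma\phi\le Ck$.

Next fix a small $\theta<0$ with $r(\theta)\le|\theta|\sigma_-^2/4$. By (5) and (17), except with probability $1/k$,
$$b\,\Sigma f_\theta\le\Sigma w+\log M+\log k.$$
Fix $\zeta>0$. Since $w\le C(1+\Lambda)$, truncating $w$ from below and using Chebyshev's inequality gives $\Sigma w\le k(\mathbb Ew+\zeta)$, except with probability $O(1/k)$. On $\mathcal E$, these two bounds and (17) imply
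$$\theta\varsigma^2\le k\big(\theta\sigma_-^2+r(\theta)+2\zeta\big)+o(k).$$
For small $\zeta$, this gives $\varsigma^2\ge k\sigma_-^2/2$.

*Step 3: linearizing the noise.* Steps 1 and 2, together with Lemmas 1 and 6, show that the success probability is at most $C/\sqrt k$ plus the probability that $Z^k$ is regular and
$$J+\varsigma G-C(1+G^2)\le\Sigma\ell.\tag{21}$$
Here $G$ is independent of $X^k$.

Let $\gamma=\lceil|G|\rceil$, and put
$$\alpha_\pm=\sigma_\pm\sqrt k+\gamma\omega/\theta_1,\qquad\theta_\pm=\pm\gamma/\alpha_\pm.$$
For $\varsigma\geq0$, $\alpha>0$ and $0\le u\le\alpha$, we have the elementary inequalities
$$\pm(\varsigma-u)\le|\pm(\varsigma^2-u^2)|^+/\alpha+(\alpha-u).$$
Apply them with $u=\sigma_\pm\sqrt k$ and $\alpha=\alpha_\pm$. This gives
$$\varsigma G\ge\sqrt kH-\max_{\theta\in\{0,\theta_+,\theta_-\}}\theta(\varsigma^2-k\sigma_\theta^2)-\gamma^2\omega/\theta_1.$$
So (21) implies
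$$J+\sqrt kH\le\max_{\theta\in\{0,\theta_+,\theta_-\}}\big(\Sigma f_\theta-k\theta\sigma_\theta^2\big)+C\omega\gamma^2.\tag{22}$$

*Step 4: bounding the right side.* The three values of $\theta$ satisfy $|\theta|\le\theta_1/\omega$ and $|\theta|\sigma_\theta\le\gamma/\sqrt k$. By (16) and (18), for $n\le k$,
$$kr(\theta)\le C\omega\gamma^2,\qquad\sqrt k\,|b-1|\le C\omega\gamma^2,\qquad\|w\|_n\le C\omega\gamma^2.$$
With $h=bf_\theta-w$, (17) gives the identity
$$b(\Sigma f_\theta-k\theta\sigma_\theta^2-m)=(\Sigma h-m)+\Sigma(w-\mathbb Ew)+(b-1)(kR-m)+bkr(\theta).$$
Thus, for regular $Z^k$, (22) implies $J+\sqrt kH-T_\gamma\le m$, where
$$T_\gamma=C\omega\gamma^2+2\sum_{\theta\in\{0,\theta_+,\theta_-\}}\big(\Xi_\theta+|\Sigma(w-\mathbb Ew)|\big).$$
For fixed $\gamma$, this is a function of $X^k$. Split each sum $\Sigma(w-\mathbb Ew)$ into two halves. Lemmas 2 and 7 then show that $T_\gamma$ has size $C\omega\gamma^2$.

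The excess distortion probability is therefore at least
$$\mathbb P[J+\sqrt kH-T_{\lceil|G|\rceil}>m]-C/\sqrt k.$$
By Lemma 3(b), this exceeds $\epsilon$ when $B$ is large. Hence $D_k\le B\omega_k$. ∎

## Appendix D. Proof of the achievability part of Theorem 4

### A. A local lower bound

**Lemma 8.** Let $(Y_i,U_i^1,\dots,U_i^4)$, $i\le k$, be independent random vectors with
$$\sum_i\mathbb E|Y_i-\mathbb EY_i|\ge k/A,\qquad\sum_i\mathbb E|Y_i|^3\le Ak.\tag{23}$$
Put $\Gamma=\sum_{i,l}\mathbb E\mu(U_i^l)$. There is a $B$, depending only on $A$, such that the following holds for large $k$ and $|\xi|\le\sqrt k/(4A)$. With probability at least $e^{-B(1+\xi^2)}/\sqrt k$,
$$\Big|\sum_i(Y_i-\mathbb EY_i)-\xi\sqrt k\Big|\le B,\qquad\max_l\Big|\sum_i(U_i^l-\mathbb EU_i^l)\Big|\le B(1+\xi^2+\Gamma).\tag{24}$$

*Proof.* Let $\phi_i$ be the sign of $Y_i-\mathbb EY_i$, centered to have mean zero. Define $\mathbb P'$ by multiplying the law of the $i$th vector by $1+t\phi_i$, where
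$$t=\xi\sqrt k\Big/\sum_i\mathbb E|Y_i-\mathbb EY_i|.$$
These densities lie in $[\frac12,\frac32]$, and they shift the mean of $\sum_iY_i$ by exactly $\xi\sqrt k$.

Under $\mathbb P'$, the variances of the $Y_i$ sum to between $ck$ and $Ck$, and their third absolute moments sum to $O(k)$. Each variance is $O(k^{2/3})$, so the indices can be split into two groups, each with variance at least $ck$. By the Berry–Esseen theorem, a window of large constant width around the mean of $\sum_iY_i$ has $\mathbb P'$-probability at least $2/\sqrt k$. Conditionally on either group, that window has probability at most $C/\sqrt k$.

Let $F_i$ denote either $U_i^l$ or $\log(1+t\phi_i)$, and let $F_{(1)},F_{(2)}$ be the $\mathbb P'$-centered sums over the two groups. Conditioning on each group in turn gives
$$\mathbb P'\big[\text{window},\ |F_{(1)}+F_{(2)}|>u\big]\le\frac{C}{u\sqrt k}\big(\mathbb E'|F_{(1)}|+\mathbb E'|F_{(2)}|\big).$$
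The last factor is at most $C(1+\Gamma)$ for $U^l$, by (12), and at most $C|\xi|$ for the logarithm. The means satisfy
$$\sum_i\mathbb E'\log(1+t\phi_i)\le C\xi^2,\qquad\sum_i|\mathbb E'U_i^l-\mathbb EU_i^l|\le2|t|(\sqrt{k\Gamma}+\Gamma)\le C(\xi^2+\Gamma).$$
So, for large $B$, with $\mathbb P'$-probability at least $1/\sqrt k$, both (24) and $\log(d\mathbb P'/d\mathbb P)\le B(1+\xi^2)$ hold. Change measure back to $\mathbb P$. ∎

### B. A codebook for one test channel

**Lemma 9.** Let $1\le\omega\le\sqrt k$, $\eta(W)\le\omega/k$ and $|m-kR|\le(|L|+1)\sqrt k$. There are a random codebook with $\lceil\sqrt k\,e^m\rceil$ words, an encoder, and a variable $T$ of size $C\omega$ with the following property. The variable $T$ is determined by $X^k$ and the codebook. Outside an event of probability $C\omega/\sqrt k$, the excess distortion probability given $X^k$ and the codebook is at most
$$\mathbb P_G\big[J+\sqrt k\,\sigma(W)G+T(1+G^2)>m\big]+C/\sqrt k,$$
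where $\mathbb P_G$ averages over $G$ only.

*Proof.* Write $\sigma=\sigma(W)$. If $N$ is unbounded, then $\sigma\ge\sigma_-/2$ for large $k$. With $\chi$ from Lemma 4, put $Y=\chi\rho$ and
$$U^1=\ell-\imath,\qquad U^2=(1-\chi)\rho,\qquad U^3=\frac{v-\sigma^2}{1+\sigma\sqrt k},\qquad U^4=\frac{Y^{3/2}-\mathbb EY^{3/2}}{\sqrt k}.$$
By (4) and (14), each $U^l$ satisfies $|\mathbb EU^l|+\mathbb E\mu(U^l)\le C\omega/k$. For $U^3$, use $\operatorname{Var}v\le C\sigma^2$ if $N$ is bounded, and split according to $\chi$ otherwise.

We apply Lemma 8 conditionally on $X^k$, with $Z_i\sim W(\cdot\mid X_i)$. By (14), (15) and Chebyshev's inequality, (23) holds with a fixed $A$, except with probability $O(1/k)$. Define
$$\xi_0=\frac{\Sigma\Lambda-\sum_i\mathbb E[Y\mid X_i]-m}{\sqrt k},\qquad T_0=1+\xi_0^2+\Gamma+\sum_l\Big|\sum_i\mathbb E[U^l\mid X_i]\Big|.$$
The mean and variance of $\xi_0$ are $O(1)$. Split each sum over $i$ into two halves, and use (12) and Lemma 2. This shows that $\mathbb ET_0\le C\omega$ and that $T_0$ has size $C\omega$. For any fixed small $c_1$, we may therefore assume $T_0\le c_1\sqrt k$, at a cost of $C\omega/\sqrt k$ in probability.

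For $0\le y\le\sqrt k$, let $\mathcal B_y(X^k)$ be the set of words satisfying (24) with $\xi=\xi_0+y/\sqrt k$. It has $W^k(\cdot\mid X^k)$-probability at least $e^{-CT_0}/\sqrt k$. On this set, $|\Sigma U^l|\le CT_0$ for each $l$. Since $\ell=\Lambda-Y-U^2$ and $\imath=\ell-U^1$, it follows that
$$|\Sigma\ell-m+y|\le CT_0,\qquad\Sigma\imath\le m-y+CT_0.$$
It also follows that
$$|\varsigma-\sigma\sqrt k|\le1+2|\Sigma U^3|\le CT_0,\qquad\Sigma\rho^{3/2}\le\Sigma Y^{3/2}+(\Sigma U^2)^{3/2}\le Ck.$$
If $c_1$ is small, all these words form tame pairs with $X^k$.

Apply Theorem 3 with $\mathcal A_n=\mathcal B_{C_1T_0+n}$ for $0\le n\le\lceil\log k\rceil$. Here $C_1$ is a large constant, and $c_1$ is then chosen small enough that $C_1T_0+n\le\sqrt k$. We obtain
$$\mathbb P[\nu>n\mid X^k]\le\exp(-e^n).$$
The search thus fails with probability at most $e^{-k}$. Reset $\nu$ to $0$ on all discarded events. By Lemma 2(c), $\nu$ has size $O(1)$.

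The encoder selects a codeword in $\mathcal A_\nu$. It satisfies $\Sigma\ell\ge m-CT_0-\nu$ and $|\varsigma-\sigma\sqrt k|\le CT_0$. The claim follows from (10) and Lemma 1, with $T=C(T_0+\nu)$. ∎

### C. The upper bound on $M^\star$

Suppose first that $\mathcal V=0$. Let $\sigma_*=\sigma_-$ if $\epsilon\le\frac12$, and $\sigma_*=\sigma_+$ otherwise, so that $L=\sigma_*Q^{-1}(\epsilon)$. Choose $W$ with $\eta(W)\le1/k$ and $|\sigma(W)-\sigma_*|\le1/k$. Apply Lemma 9, and then Lemma 3(b) with both standard deviations equal to $\sigma_*$. This gives $D_k\ge-C$.

Now let $\mathcal V>0$. Take two channels $W_1,W_2$ as in Lemma 9, with $\sigma_1=\sigma(W_1)\le\sigma_2=\sigma(W_2)$. Use the union of their codebooks. Encode with the first if $J\le m$, and with the second otherwise.

Let $T$ be the sum of the two variables supplied by Lemma 9. Checking the two signs of $G$ shows that the event in that lemma, for the selected codebook, is contained in
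$$\big\{J+\sqrt k\min\{\sigma_1G,\sigma_2G\}+T(1+G^2)>m\big\}\ \cup\ \big\{|J-m|\le T(1+G^2)\big\}.$$
The second event has probability $O(\omega/\sqrt k)$. Let $\Psi_{\sigma_1,\sigma_2}$ be the function of Definition 3 with $\sigma_1,\sigma_2$ in place of $\sigma_-,\sigma_+$. For $m=kR+y\sqrt k$, Lemma 3(a) gives a code with $2\lceil\sqrt k\,e^m\rceil$ words and excess distortion probability at most
$$\Psi_{\sigma_1,\sigma_2}(y)+C\omega/\sqrt k.\tag{25}$$
Take $\omega=1$, choose $\sigma_1,\sigma_2$ within $1/k$ of $\sigma_-,\sigma_+$, and put $y=L+B/\sqrt k$ with $B$ large. This proves $D_k\ge-C$, and completes part (a).

### D. Necessity of the growth condition

Let $\mathcal V>0$. The function
$$\Psi_{\sigma_1,\sigma_2}(y)=\mathbb E\,Q\Big(\frac{y-\sigma_1|G|^++\sigma_2|{-G}|^+}{\sqrt{\mathcal V}}\Big)$$
is smooth. Its derivative in $\sigma_1$ is strictly positive, and its derivatives in $\sigma_2$ and $y$ are strictly negative.

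Let $W$ be a test channel with $\eta(W)\le1$ and $\Delta=\Delta(W)>0$. At blocklength $n$, use $W$ in (25) in place of the channel on the side where $\sigma(W)$ leaves $[\sigma_-,\sigma_+]$. This lowers $\Psi_{\sigma_1,\sigma_2}$ by at least $c\Delta-O(1/n)$. Take $\omega=1+n\eta(W)$ and $y=L-c'\Delta$ with $c'$ small. We obtain constants $c_2,C_2$ such that, for large $n$,
$$\Delta\sqrt n\ge C_2\big(1+n\eta(W)\big)\quad\Longrightarrow\quad D_n\ge c_2\Delta\sqrt n-C.\tag{26}$$
For large $C_2$, the hypothesis also ensures $\omega\le\sqrt n$, as Lemma 9 requires.

If $\omega_k$ is below a fixed large constant, part (b) follows from $D_k\ge-C$. Otherwise, by the minimality of $\omega_k$, some $W$ satisfies
$$\Delta^2>\tfrac12\omega_k\eta(W)+\omega_k^2/(4k).$$
Since $\Delta^2\le C(1+\eta(W))$, we have $\eta(W)\le1$ and $\Delta\le C$.

Put $n=\lceil(\zeta\omega_k/\Delta)^2\rceil$, where $\zeta\le\frac12$ is a small constant. Then $n$ is large, $n\le k$, $\Delta\sqrt n\ge\zeta\omega_k$, and $n\eta(W)\le4\zeta^2\omega_k$. So (26) applies and gives $D_n\ge c_2\zeta\omega_k-C$. ∎

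## Appendix E. Proofs of Corollaries 2 and 3

*Proof of Corollary 2.* Put $p_z=e^{\ell(\cdot,z)}$ and $c_z=\mathbb Ep_z\le1$. Optimal test channels exist by weak compactness and the lower semicontinuity of mutual information. By (14), they satisfy $\imath=\ell$. Hence they are exactly the kernels $W(z\mid x)=\pi(z)p_z(x)$, where the probability vector $\pi$ satisfies
$$\sum_z\pi(z)p_z=1\ \text{ a.s.},\qquad\sum_z\pi(z)\,\mathbb E[p_z\rho(X,z)]=\lambda d.$$
The first constraint amounts to finitely many linear equations, obtained by testing it against $1$ and the bounded functions $p_z$.

Let $v_{\min}$ and $v_{\max}$ be the extremes of $\sum_z\pi(z)\mathbb E[p_zv(X,z)]$ over this polytope. Linear programming duality gives a bounded function $\phi(x)$ and numbers $\beta,b$ such that
$$\mathbb E[p_z(v-\phi-\beta\rho)]\le b(1-c_z)\quad\text{for all }z,\qquad\mathbb E\phi+\beta\lambda d=v_{\max}.$$
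For small $\theta\ge0$, it follows that $\mathbb E[p_ze^{\theta(v-\phi-\beta\rho)}]\le1+C\theta^2$ for all $z$. Jensen's inequality and (4) then give, for every $W$,
$$\theta(\sigma(W)^2-v_{\max})\le C\eta(W)+C\theta^2.$$
Optimizing over $\theta$, and treating $v_{\min}$ in the same way, we obtain
$$v_{\min}-C\sqrt{\eta(W)}\le\sigma(W)^2\le v_{\max}+C\sqrt{\eta(W)}.\tag{27}$$
Thus $\sigma_-^2=v_{\min}$ and $\sigma_+^2=v_{\max}$. If $\sigma_+>0$, then (27) implies (8).

Now let $\sigma_+=0$. If no tight letter is noisy, then $\mathbb E[p_ze^{\theta v}]\le1$ for all $z$ and some fixed $\theta>0$. Hence $\theta\sigma(W)^2\le\eta(W)$, which is (8).

In the exotic case, (27) gives $\Delta^2\le C\sqrt\eta\le\omega\eta+C^2/(4\omega)$ for every $\omega>0$. So $\omega_k=O(k^{1/3})$.

For the matching bound, let $z_0$ be tight and noisy, and let $\pi$ be an optimal output law. Put $\pi_t=(1-t)\pi+t\delta_{z_0}$ and
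$$W_{t,u}(z\mid x)\propto\pi_t(z)e^{-(1+u)\rho(x,z)}.$$
At $(t,u)=(0,0)$, the derivative of $\mathbb E\rho$ in $u$ is $-\mathbb E\operatorname{Var}(\rho\mid X)$, which is negative by (15). So some $u=O(t)$ keeps $\mathbb E\rho=\lambda d$. For this choice,
$$I(X;Z)\le-\mathbb E\log\sum_z\pi_t(z)e^{-(1+u)\rho(X,z)}-(1+u)\lambda d.$$
The right side is smooth and equals $R$ at $(0,0)$. Its partial derivatives there are $1-c_{z_0}=0$ and $\mathbb E\rho-\lambda d=0$. Hence $\eta(W_{t,u})\le Ct^2$, while $\Delta(W_{t,u})^2\ge ct$. If $\mathcal V>0$, apply (26) with $n=k$ and $t=\zeta k^{-1/3}$ for a small constant $\zeta$. This gives $D_k\ge ck^{1/3}$. ∎

*Proof of Corollary 3.* Put $e_0=\varphi(x)-z$. Then
$$\rho=\lambda(e_0^2+\tau^2),\qquad N=\lambda(N_0^2-\tau^2+2e_0N_0).$$
So (ii) holds with $a=C(1+\varphi^2)$, and the moment bound in (iv) holds.

Along a subsequence, $\Lambda$ is the almost sure limit of $\Lambda_n=-\log\int e^{-\rho}d\pi_n$. Fix a point $x_0$ at which this sequence converges. The set $\{z:\rho(x_0,z)\le\Lambda_n(x_0)+1\}$ has $\pi_n$-mass bounded below. Then (ii) gives $\Lambda\le Ca$, so $\mathbb E\Lambda^3<\infty$.

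By (3), the image of $e^\Lambda P_X$ under $\varphi$ gives every unit interval mass at most $C$. Summing over unit intervals proves (iii) with $\delta=\frac12$.

If $\tau=0$, Corollary 1 applies to the source $\varphi(X)$. Otherwise, for any test channel,
$$\sigma(W)^2=\lambda^2\big(\operatorname{Var}(N_0^2)+4\,\mathbb E[N_0^3]\,\mathbb Ee_0+4\tau^2\,\mathbb Ee_0^2\big).$$
By (4), $|\mathbb Ee_0^2-(d-\tau^2)|\le\eta(W)/\lambda$. Translating $Z$ by $\mathbb Ee_0$ preserves $I(X;Z)$ and lowers $\mathbb E\rho$ by $\lambda(\mathbb Ee_0)^2$. Hence $\lambda(\mathbb Ee_0)^2\le\eta(W)$.

So $\sigma(W)^2$ is within $C(\sqrt\eta+\eta)$ of the positive number $\lambda^2\big(\operatorname{Var}(N_0^2)+4\tau^2(d-\tau^2)\big)$. This identifies $\sigma_-=\sigma_+>0$, completes the verification of (iv), and proves (8). Theorem 4 now gives the result. ∎

## References

[1] R. Dobrushin and B. Tsybakov, "Information transmission with additional noise," *IRE Trans. Inf. Theory*, vol. 8, 1962.

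[2] V. Kostina and S. Verdú, "Nonasymptotic noisy lossy source coding," *IEEE Trans. Inf. Theory*, vol. 62, 2016; arXiv:1401.5125.

[3] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[4] A. Ingber and Y. Kochman, "The dispersion of lossy source coding," in *Proc. Data Compression Conference*, 2011.

[5] H. Yang, Y. Shi, S. Shao and X. Yuan, "Indirect lossy source coding with observed source reconstruction: Nonasymptotic bounds and second-order asymptotics," arXiv:2401.14962.

[6] H. Yang and X. Yuan, "On the second-order achievabilities of indirect quadratic lossy source coding," arXiv:2410.08110.

[7] V. Y. F. Tan, "Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources," arXiv:2611.13573.

[8] A. Mahmood, "Joint source-channel coding of Gaussian sources over block erasure channels: Nonasymptotic bounds and channel-uniform normal approximations," arXiv:2609.38725.

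[9] X. Li and C. T. Li, "New second-order achievability bounds for coding with side information via type deviation convergence," arXiv:2510.20241.

[10] L. Zhou, "Exact second-order asymptotics for the discrete Wyner–Ziv problem," arXiv:2610.11998.

[11] A. B. Wagner, N. V. Shende and Y. Altuğ, "A new method for employing feedback to improve coding performance," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[12] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[13] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.

[14] M. Larsson, A. Ramdas and J. Ruf, "The numeraire e-variable and reverse information projection," *Ann. Statist.*, vol. 53, 2025.

[15] C.-G. Esseen, "On the Kolmogorov–Rogozin inequality for the concentration function," *Z. Wahrsch. Verw. Gebiete*, vol. 5, 1966.

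[16] W. Feller, "Generalization of a probability limit theorem of Cramér," *Trans. Amer. Math. Soc.*, vol. 54, 1943.

[17] J. Komlós, P. Major and G. Tusnády, "An approximation of partial sums of independent RV's, and the sample DF. I," *Z. Wahrsch. Verw. Gebiete*, vol. 32, 1975.

[18] L. H. Y. Chen and Q.-M. Shao, "Normal approximation for nonlinear statistics using a concentration inequality approach," *Bernoulli*, vol. 13, 2007.
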